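# Sharp Dirac eigenvalue comparison beyond the hemisphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi bounded the first eigenvalue of the spin Dirac operator with the chirality boundary condition in terms of the hyper-hemispherical radius, with equality only for hemispheres. We prove an inequality that allows a mass term, any Dirac bundle with a chirality operator, and maps that do not preserve the boundary. It gives Shi's theorem, with the same constant and rigidity, for a radius that can be larger by an arbitrary factor. On surfaces it also gives a sharp, rigid bound for the next eigenvalue. We then determine exactly which rotationally symmetric balls can replace the hemisphere as comparison space. They include all convex geodesic balls in space forms, for every mass. In dimension two, every metric close to such a ball is a rigid comparison space as well.

## 1. Introduction

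Throughout, $M$ is a compact connected oriented Riemannian manifold of dimension $n\ge2$, with smooth nonempty boundary and inward unit normal $\nu$. Let $\Sigma\to M$ be a complex Dirac bundle with Clifford multiplication $c$ and Dirac operator $D$. Let $G$ be a chirality operator, that is, a parallel self-adjoint involution anticommuting with $c$. In the *spinor case*, $M$ is spin and $\Sigma$ is the spinor bundle, doubled when $n$ is odd as in [S].

For $m\in\mathbb R$ consider
$$H=D+mG,\qquad \operatorname{dom}H=\{\varphi\in H^1(M,\Sigma): c(\nu)G\varphi=\varphi\text{ on }\partial M\}.$$
This operator is self-adjoint, with compact resolvent and smooth eigensections [BB]. On Euclidean domains it is the infinite-mass, or MIT bag, operator of mathematical physics. Let
$$\lambda_1(M,m)\le\lambda_2(M,m)\le\cdots$$
be the absolute values of its eigenvalues, with multiplicity.

We use coordinates $x_0,\dots,x_n$ on $\mathbb R^{n+1}$ and put $o=(1,0,\dots,0)$ and $S^n_\pm=S^n\cap\{\pm x_0\ge0\}$. The trace norm is $|\cdot|_1$.

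### Previous results

Vafa and Witten [VW] introduced index-theoretic upper bounds for Dirac eigenvalues. Sharp versions were found by Herzlich [He] for spheres and by Goette [Go] for certain symmetric spaces. Bär [B2] proved $\lambda_1\le n/(2\operatorname{Rad}_{S^n})$ on closed spin manifolds, with rigidity. He also treated some other closed even-dimensional targets. Comparisons on closed manifolds under curvature hypotheses are in [QSW].

For manifolds with boundary, Shi [S, Theorem 1.1] proved in the spinor case that
$$\lambda_1(M,0)\le \frac{n}{2\operatorname{Rad}_{S^n_+}(M)},\tag{1}$$
with equality exactly for round hemispheres. Here $1/\operatorname{Rad}_{S^n_+}(M)$ is the least Lipschitz constant of a map $f:(M,\partial M)\to(S^n_+,\partial S^n_+)$ of nonzero degree. For these maps Shi also proved the refinement
$$\lambda_1(M,0)\le\tfrac12\operatorname{ess\,sup}|df|_1,\tag{2}$$
and showed that it has non-round equality cases. For simply connected planar domains, upper bounds involving the perimeter or a conformal map are given in [LO, ABLO, DMS].

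### New results

Call a Lipschitz map $f=(f_0,\dots,f_n):M\to S^n$ *admissible* if $f_0\le0$ on $\partial M$. Its degree $\deg f$ is the degree over the point $o$.

**Theorem A.** *Let $f$ be admissible of degree $d\ne0$, and let $k=\lceil 2^{1-n}|d|\operatorname{rk}\Sigma\rceil$. For every $m\in\mathbb R$,*
$$\lambda_k(M,m)\le\operatorname*{ess\,sup}_M\Big(\tfrac12|df|_1+mf_0\Big).$$

This contains (1) and (2). Let $1/R(M)$ be the least Lipschitz constant of an admissible map of nonzero degree. The minimum exists by the Arzelà–Ascoli theorem, and $R(M)\ge\operatorname{Rad}_{S^n_+}(M)$.

**Theorem B.** *Write $R=R(M)$ and $\lambda_j=\lambda_j(M,0)$.*

*(a) $\lambda_1\le n/(2R)$.*

*(b) $\lambda_j\le C_nj^{1/n}/R$ for all $j$, where $C_n$ depends only on $n$. If $n=2$, then $\lambda_j\le (j+1)/(2R)$.*

*(c) If equality holds in (a), or if $n=2$ and $\lambda_3=2/R$, then $M$ is a round hemisphere of radius $R$. In the spinor case, hemispheres attain both equalities.*

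The gain in (a) can be arbitrarily large. A spherical cap of radius $\rho\in(\pi/2,\pi)$ has $R\ge1$, by the inclusion map, whereas $\operatorname{Rad}_{S^n_+}=\sin\rho$ [S, Example 2.4]. Since $\operatorname{Lip}f\le\operatorname{ess\,sup}|df|_1$, both (1) and (2) blow up as $\rho\to\pi$, while (a) gives $\lambda_1\le n/2$.

On $S^2_+$ one has $\lambda_1=\lambda_2=1$ and $\lambda_3=2$. So for surfaces, (b) is sharp at the second eigenvalue level too.

Next we replace the hemisphere by other targets. Let $N$ be a compact connected spin $n$-manifold with boundary, equipped with its spinor bundle. Call $(N,m)$ **extremal** if
$$\lambda_1(M,m)\le\lambda_1(N,m)$$
for every $(M,\Sigma,G)$ and every 1-Lipschitz map $F:(M,\partial M)\to(N,\partial N)$ of nonzero degree. Call it **rigid** if, in addition, equality forces $F$ to be an isometry. Shi's theorem amounts to the rigidity of the single pair $(S^n_+,0)$, in the spinor case.

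**Theorem C.** *Let $B=\{r\le\rho\}$ be a ball with a smooth metric $dr^2+\phi(r)^2g_{S^{n-1}}$, and let $m\in\mathbb R$. Let $\theta$ be the solution, constructed in Lemma 7, of*
$$\theta'+(n-1)\frac{\sin\theta}{\phi}+2m\cos\theta=2\lambda_1(B,m),\qquad\theta(0)=0.\tag{3}$$

*(a) $(B,m)$ is extremal if and only if $\theta'\ge0$ on $[0,\rho]$. It is rigid if $\theta'>0$ on $[0,\rho]$.*

*(b) If $\phi'\ge0$, then $(B,m)$ is rigid for every $m$. This covers all geodesic balls in $\mathbb R^n$ and $\mathbb H^n$, and all spherical caps with $\rho\le\pi/2$.*

*(c) A spherical cap of radius $\rho<\pi$ is extremal if and only if $\lambda_1(B,m)\ge\frac{n-1}{2\sin\rho}$. It is rigid if this inequality is strict.*

**Corollary D.** *If a bounded smooth connected domain $\Omega$ in $\mathbb R^n$ or $\mathbb H^n$ contains an open ball $B$, then $\lambda_1(\Omega,m)\le\lambda_1(B,m)$ for all $m\in\mathbb R$. Equality forces $\Omega=B$.*

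This sharp inradius bound needs no hypothesis on the topology or perimeter of $\Omega$. In dimension two the target need not have any symmetry.

**Theorem E.** *Let $n=2$, and let $\psi$ be an eigenspinor on $N$ with eigenvalue $\lambda_1(N,m)$. Put $T_\psi(X,X')=\operatorname{Re}\langle c(X)\nabla_{X'}\psi,\psi\rangle$.*

*(a) If $T_\psi$ is positive definite everywhere, then $(N,m)$ is rigid.*

*(b) Fix $m$ and a disc as in Theorem C(b), for example $S^2_+$. Every sufficiently $C^\infty$-close metric is rigid.*

*(c) If $(N,m)$ is extremal and $\lambda_1(N,m)$ is a positive simple eigenvalue, then $T_\psi\ge0$.*

We do not classify all equality cases of Theorem A, and we do not claim that the index $k$ is optimal.

**Method.** The proofs in [B2, S] twist by the pulled-back spinor bundle. We instead use $f$ as a Clifford-valued potential and follow the spectral flow in its coupling constant. This treats both parities of $n$ at once. Spectral flow was used for related estimates in [VW, LSW, B2], and potentials with local boundary conditions in [CZ]. Our operator resembles the spectral localizer of [LS], and we compute its flow by Witten's localization [W]. The map in Section 6 comes from the spinor representation of surfaces [F]. A variant of it is used in [AQ] to prove a lower bound.

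## 2. A spectral flow formula

Let $W$ be a Hermitian vector space of dimension $2\mu$ with anticommuting self-adjoint involutions $\gamma_0,\dots,\gamma_{n+1}$. On $\Sigma\otimes W$ put
$$\hat c=c\otimes\gamma_0,\qquad \mathcal D=D\otimes\gamma_0,\qquad \Gamma_0=G\otimes\gamma_0,\qquad\Gamma_j=1\otimes\gamma_j\quad(1\le j\le n).$$
The $\Gamma_a$ are parallel anticommuting self-adjoint involutions, and they anticommute with $\hat c$ and $\mathcal D$. For $Y\in\mathbb R^{n+1}$ write $\Gamma(Y)=\sum_{a=0}^nY_a\Gamma_a$, so that $\Gamma(Y)^2=|Y|^2$.

For an orthonormal frame $(e_j)$, the operators $\tau_j=\hat c(e_j)\Gamma_j$ and $\Gamma_0$ are commuting self-adjoint involutions. The involution
$$\omega=\tau_1\cdots\tau_n\Gamma_0$$
is the same for all positive frames, and it is parallel. It is a product of the $2n+1$ anticommuting generators $\hat c(e_j),\Gamma_a$, so it commutes with each of them.

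We work on $\mathcal E=\ker(\omega-1)$, with the boundary condition $\chi\Phi=\Phi$, where $\chi=\hat c(\nu)\Gamma_0=c(\nu)G\otimes1$. On this domain define, for Lipschitz $Y:M\to\mathbb R^{n+1}$,
$$L(Y)=\mathcal D-\Gamma(Y),\qquad \mathcal H=L(-mo)=(H\otimes\gamma_0)|_{\mathcal E}.$$
These operators are self-adjoint with compact resolvent. They have two symmetries.

**(S1)** $\Gamma_1$ commutes with $\chi$ and anticommutes with $L(so)$ for all $s\in\mathbb R$. In particular, $\mathcal H$ has symmetric spectrum.

**(S2)** $1\otimes\gamma_{n+1}$ commutes with $\chi$ and anticommutes with $\omega$ and $H\otimes\gamma_0$. Hence $\operatorname{rk}\mathcal E=\mu\operatorname{rk}\Sigma$. Also, in any interval symmetric about $0$, the operator $\mathcal H$ has exactly $\mu$ times as many eigenvalues as $H$.

**Lemma 1.** *Put $K_Y=\sum_i\hat c(e_i)\Gamma(dY(e_i))$. Then $|K_Y|\le|dY|_1$ a.e., and every $\Phi$ in the domain satisfies*
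$$2\operatorname{Re}(\mathcal D\Phi,\Gamma(Y)\Phi)=(K_Y\Phi,\Phi)+\int_{\partial M}Y_0|\Phi|^2.\tag{4}$$

*Proof.* For the bound, take $(e_i)$ from a singular value decomposition of $dY$. Next, $K_Y$ is self-adjoint and $\mathcal D(\Gamma(Y)\Phi)=-\Gamma(Y)\mathcal D\Phi+K_Y\Phi$. Green's formula therefore gives (4) with boundary integrand $\langle\Phi,\hat c(\nu)\Gamma(Y)\Phi\rangle$. For $j\ge1$ the operator $\hat c(\nu)\Gamma_j$ anticommutes with $\chi$, so it contributes zero. The remaining term is $Y_0\langle\Phi,\chi\Phi\rangle=Y_0|\Phi|^2$. ∎

If $Y_0\le0$ on $\partial M$ and $t\ge0$, expanding the square gives
$$\|L(tY)\Phi\|^2\ge\int_M\big(t^2|Y|^2-t|dY|_1\big)|\Phi|^2.\tag{5}$$

We count spectral flow upwards, giving kernels at the endpoints weight $\frac12$. For continuous eigenvalue branches $\ell_i$ over $[t_0,t_1]$ it equals
$$\tfrac12\sum_i\big(\operatorname{sgn}\ell_i(t_1)-\operatorname{sgn}\ell_i(t_0)\big).$$
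It is additive and invariant under homotopies with fixed endpoints [BLP].

Let $\sigma(Y)$ be the flow from $L(0)$ to $L(Y)$. It does not depend on the path of potentials. By (S1), $\sigma(so)=0$ for all $s\in\mathbb R$.

Call $Y$ *good* if it is nowhere zero and $Y_0\le0$ on $\partial M$. By (5), $\sigma(tY)$ then has a constant value $\sigma_\infty(Y)$ for large $t$. This value is unchanged under uniformly Lipschitz homotopies of good maps.

**Proposition 2.** *If $f$ is admissible, then $\sigma_\infty(f)=-q\deg f$, where $q=2^{-n}\operatorname{rk}\mathcal E$.*

*Proof.* **Step 1: normalizing the map.** Approximate $f-\delta o$, with $\delta>0$ small, by a smooth good map $Y=(Y_0,Y')$ such that $0$ is a regular value of $Y'$. The set $P=\{Y'=0,\ Y_0>0\}$ is finite and interior. Moreover $\deg f=\sum_{p\in P}\epsilon_p$, where $\epsilon_p=\operatorname{sgn}\det dY'(p)$.

After a homotopy supported near $P$ that creates no new zeros of $Y'$, we may assume $Y=(1,x)$ near each $p\in P$. Here $x$ denotes normal coordinates at $p$ of orientation $\epsilon_p$.

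**Step 2: flattening the operator.** Near $p$, trivialize the bundles by radial parallel transport and absorb the square root of the volume density into the sections. Then the $\hat c(e_j)$ and $\Gamma_a$ are constant matrices. The operator $\mathcal D_0=\sum\hat c(e_j)\partial_j$ has the same principal symbol at $p$ as $\mathcal D$.

Take a cutoff $\eta$ with small support, equal to $1$ near $p$. The operators $\mathcal D+s\eta(\mathcal D_0-\mathcal D)\eta$, $0\le s\le1$, are elliptic and self-adjoint on the same domain. They anticommute with all $\Gamma_a$. So (S1) persists, and (5) holds uniformly with $|dY|_1$ replaced by $C|dY|_1$. By homotopy invariance, we may assume $\mathcal D=\mathcal D_0$ near each $p$.

**Step 3: localization.** Fix $t$ large and put $J_s=L(t(Y-so))$ for $0\le s\le2$. The linear homotopy from $Y-2o$ to $-o$ is good, so $\sigma_\infty(Y-2o)=0$. Hence $\sigma_\infty(f)$ is minus the flow of $J_s$.

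The map $Y-so$ can vanish only on $P$. Near $p\in P$,
$$J_s=Q_p+t(s-1)\Gamma_0,\qquad Q_p=\sum_j\big(\hat c(e_j)\partial_j-tx_j\Gamma_j\big).$$
On $\mathbb R^n$, the operator $Q_p$ anticommutes with $\Gamma_0$, and
$$Q_p^2=-\Delta+t^2|x|^2-t\sum_j\tau_j.$$
The nonzero eigenvalues of this harmonic oscillator are at least $2t$. Its kernel consists of the sections $e^{-t|x|^2/2}\xi$ with $\tau_j\xi=\xi$ for all $j$. Since $\Gamma_j$ reverses the sign of $\tau_j$ and of no other $\tau_i$, this kernel has dimension $q$. Since $\omega=1$, the operator $\Gamma_0$ acts on it as $\epsilon_p$.

Choose smooth functions, independent of $t$, with $\zeta_*^2+\sum_p\zeta_p^2=1$. Take each $\zeta_p$ equal to $1$ near $p$, with disjoint supports inside the model regions. Let $\Pi$ be the orthogonal projection onto $V=\bigoplus_p\zeta_p\ker Q_p$. It commutes with $\Gamma_0$, and Gaussian decay gives $\|J_1\Pi\|\to0$ as $t\to\infty$.

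Let $\Phi\perp V$ be in the domain. Then $\zeta_p\Phi\perp\ker Q_p$, so $\|J_s\zeta_p\Phi\|^2\ge2t\|\zeta_p\Phi\|^2$. By (5), the same holds for $\zeta_*\Phi$ when $t$ is large. Summing over all the cutoffs,
$$\|J_s\Phi\|^2=\sum_\zeta\Big(\|J_s\zeta\Phi\|^2-\big\||d\zeta|\Phi\big\|^2\Big)\ge(2t-C)\|\Phi\|^2.$$

Now put $J_s'=(1-\Pi)J_1(1-\Pi)+t(s-1)\Gamma_0$. Then $\|J_s'-J_s\|\to0$ as $t\to\infty$. By (5), the spectral gaps of $J_0$ and $J_2$ tend to infinity, so the two paths have the same flow.

The path $J'_s$ preserves $V\oplus V^\perp$ and is invertible on $V^\perp$. On $\zeta_p\ker Q_p$ it equals $t(s-1)\epsilon_p$. Its flow is therefore $q\sum_p\epsilon_p$. ∎

## 3. Proof of Theorem A

We prove the theorem together with the following information about equality.

**Proposition 3.** *In Theorem A, suppose that $\frac12|df|_1+mf_0\le E$ a.e. and that $\lambda_k(M,m)=E$. Then:*

1. *$\frac12|df|_1+mf_0=E$ a.e.;*
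2. *$f_0=0$ on $\partial M$;*
3. *$f$ is smooth on $\operatorname{int}M\setminus Z$, where $Z$ is relatively closed and has Hausdorff dimension at most $n-2$.*

*Proof of Theorem A.* Suppose $\frac12|df|_1+mf_0\le E$ a.e. First, $E>0$. Otherwise $|d\log f_0|\le2|m|$ on $\{f_0>0\}$, so $f_0$ could not take both values $0$ and $1$. But $f(M)\supset S^n_+$ because $d\neq0$.

For $t\ge0$ put $L_t=\mathcal H-t\Gamma(f)=L(tf-mo)$. If $L_t\Phi=0$, then $\mathcal D\Phi=\Gamma(tf-mo)\Phi$. Identity (4) with $Y=f$ gives
$$\int_M\big(t-mf_0-\tfrac12|df|_1\big)|\Phi|^2\le\tfrac12\int_{\partial M}f_0|\Phi|^2\le0.\tag{6}$$
Thus $L_t$ is invertible for $t>E$.

For large $t_1$, (5) shows that the spectral gap of $L(t_1f)$ exceeds $|m|$. Hence $\sigma(t_1f-mo)=\sigma_\infty(f)$. Since $\sigma(-mo)=0$, the flow of $L_t$ over $[0,t_1]$ is $-qd$.

By Rellich's theorem [K, VII, Theorem 3.9], the eigenvalues of $L_t$ form analytic branches $\ell_i(t)$, with analytic orthonormal eigensections $\Phi_i(t)$. They satisfy
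$$\ell_i'=-(\Gamma(f)\Phi_i,\Phi_i)\in[-1,1].$$
Let $\epsilon=\operatorname{sgn}d$ and $z=\dim\ker\mathcal H$. Let $I$ be the set of branches with $\epsilon\ell_i(0)>0>\epsilon\ell_i(t_1)$. The value of the flow gives $|I|+z/2\ge q|d|$.

Each branch in $I$ vanishes somewhere in $(0,E]$, so $0<\epsilon\ell_i(0)\le E$. By (S1), $\mathcal H$ has at least $2|I|+z\ge2q|d|$ eigenvalues in $[-E,E]$. By (S2), $H$ has at least $2q|d|/\mu=2^{1-n}|d|\operatorname{rk}\Sigma$ eigenvalues there. ∎

*Proof of Proposition 3.* If $|\ell_i(0)|<E$ for all $i\in I$, the same count applies to $(-E,E)$ and gives $\lambda_k<E$. So some branch in $I$ starts at $\epsilon E$. Its slope is bounded by $1$ and it vanishes by time $E$, so it equals $\epsilon(E-t)$ on $[0,E]$. Its eigensection $\Phi$ at $t=0$ therefore satisfies
$$\mathcal H\Phi=\epsilon E\Phi,\qquad\Gamma(f)\Phi=\epsilon\Phi.$$
In particular, $\Phi$ is smooth and $L_E\Phi=0$.

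We use Bär's nodal set theorem [B1]: on a connected manifold, the zero set of a nontrivial solution of a Dirac equation with smooth potential has Hausdorff dimension at most $n-2$. Let $Z$ be the interior zero set of $\Phi$. Off $Z$ we have
$$f_a=\epsilon\langle\Gamma_a\Phi,\Phi\rangle/|\Phi|^2,$$
which proves assertion 3.

Inequality (6) at $t=E$ gives assertion 1, and also $f_0|\Phi|^2=0$ on $\partial M$. If $\Phi$ vanished on an open piece of $\partial M$, we could extend it by zero across that piece, contradicting the nodal set theorem. This proves assertion 2. ∎

## 4. Rigidity and proof of Theorem B

**Lemma 4.** *Let $F:M\to N$ be a Lipschitz map between compact Riemannian $n$-manifolds. Suppose $F$ is $C^1$ with isometric differential on $\operatorname{int}M\setminus Z$, where $Z$ is relatively closed with zero $(n-1)$-dimensional Hausdorff measure. Then $F$ is smooth on $M$, with isometric differential.*

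*Proof.* Off $Z$, the map is smooth by the Myers–Steenrod theorem, and $\nabla dF=0$. In coordinates this reads $\partial_i\partial_jF=\Theta_{ij}(x,F,\partial F)$ with $\Theta_{ij}$ smooth. The right side is bounded. Almost every line parallel to a coordinate axis misses $Z$, so $F\in W^{2,\infty}$, also in boundary charts. Iterating the equation gives smoothness up to the boundary. ∎

**Lemma 5.** *A smooth immersion $f:M\to S^n$ with $f_0=0$ on $\partial M$ is a diffeomorphism onto $S^n_+$ or $S^n_-$.*

*Proof.* Zero is a regular value of $f_0$. Let $M'$ be a component of $\{f_0\ge0\}$ or $\{f_0\le0\}$ that contains a collar of some component of $\partial M$. Then $f:M'\to S^n_\pm$ is a local diffeomorphism of compact manifolds with boundary. It is thus a covering, hence a diffeomorphism. So $\partial M'$ is connected and equals the chosen component of $\partial M$. Therefore $M'$ is open and closed in $M$. ∎

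We also need a fact about linear maps between $n$-dimensional Euclidean spaces. If $\|U\|\le1$, then
$$|AU|_1=\operatorname{tr}(AUU^*A^*)^{1/2}\le\operatorname{tr}(AA^*)^{1/2}=|A|_1.\tag{7}$$
Equality forces $AUU^*A^*=AA^*$. If $A$ is invertible, $U$ is then an isometry.

*Proof of Theorem B.* Rescale so that $R=1$, and choose a 1-Lipschitz admissible map $f$ of nonzero degree.

(a) This follows from Theorem A, since $|df|_1\le n$.

(b) The open upper hemisphere contains $2^nj$ disjoint balls of radius $c_nj^{-1/n}$. Map each of them radially onto $S^n$ with degree one, and map the rest of $S^n$ to $-o$. The resulting map has Lipschitz constant at most $C_n'j^{1/n}$. Applying Theorem A to its composition with $f$ gives the first bound.

For $n=2$, regard $S^2$ as a subset of $\mathbb R\times\mathbb C$ and put
$$h_j(x_0,z)=(x_0,z^j/|z|^{j-1}).$$
This Lipschitz map has degree $j$, and its singular values away from the poles are $1$ and $j$. On $P=f^{-1}(\{\pm o\})$ the differential of $h_j\circ f$ vanishes a.e. So (7) gives $|d(h_j\circ f)|_1\le j+1$ a.e. Since $\operatorname{rk}\Sigma\ge2$, Theorem A applies with $k\ge j$.

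(c) Suppose $\lambda_1=n/2$. Proposition 3 gives $|df|_1=n$ a.e., so $df$ is isometric off $Z$. It also gives $f_0=0$ on $\partial M$. By Lemmas 4 and 5, $f$ is an isometry onto a hemisphere.

Suppose $n=2$ and $\lambda_3=2$. Apply Proposition 3 to $\tilde f=h_3\circ f$. Then $|d\tilde f|_1=4$ a.e. Hence $P$ is a null set and, by (7), $df$ is isometric a.e. By continuity, $d\tilde f$ has singular values $1$ and $3$ everywhere on $\operatorname{int}M\setminus Z$.

Also $f_0=\tilde f_0=0$ on $\partial M$. Thus $P=\tilde f^{-1}(\{\pm o\})$ lies in the interior, and $P\setminus Z$ is countable. Off $Z\cup P$ the map $f$ is smooth, because $h_3$ is a local diffeomorphism away from the poles. Lemmas 4 and 5 again show that $M$ is a unit hemisphere.

Conversely, $R(S^n_+)\ge1$, and $\lambda_1(S^n_+,0)=n/2$ by Lemma 7 below, with $\theta(r)=r$. So equality holds in (a).

Eigenspinors of $S^2_+$ extend by reflection to eigenspinors of $S^2$ [S, proof of Proposition 5.5]. Their eigenvalues are therefore nonzero integers [Gi]. By Lemma 7, the eigenvalues $\pm1$ are simple. Hence $\lambda_3(S^2_+,0)\ge2$, and equality holds in (b) for $j=3$. ∎

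**Proposition 6.** *Suppose $h:(N,\partial N)\to(S^n_+,\partial S^n_+)$ is a $C^1$ map of nonzero degree with*
$$\tfrac12|dh|_1+mh_0\equiv\lambda_1(N,m).$$
*Then $(N,m)$ is extremal. If $h$ is a $C^1$ diffeomorphism, then $(N,m)$ is rigid.*

*Proof.* Given $F$, apply Theorem A and (7) to $f=h\circ F$. This proves extremality.

Suppose $h$ is a diffeomorphism and equality holds. By Proposition 3 and the equality case of (7), the map $F=h^{-1}\circ f$ is $C^1$ with isometric differential off $Z$. By Lemma 4, this holds everywhere. Since $F(\partial M)\subset\partial N$, the map $F$ is a Riemannian covering. As $N$ is simply connected, $F$ is an isometry. ∎

The next two sections construct $h$ from a first eigenspinor of $N$.

## 5. Rotationally symmetric balls

We use the standard separation of variables on $B$. Identify the spinors over the distance spheres by radial parallel transport, and put $\kappa_0=(n-1)/2$. Then
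$$\phi^{\kappa_0}D\phi^{-\kappa_0}=c(\partial_r)\big(\partial_r-\phi^{-1}D_S\big).$$
Here $D_S$ commutes with $G$ and anticommutes with $c(\partial_r)$. On $\{G=1\}$ it is the Dirac operator of the round $S^{n-1}$, with the spin structure induced from $B$. Its eigenvalues are $\kappa\in\pm(\kappa_0+\mathbb N_0)$, and they are simple when $n=2$ [Gi].

Let $G\xi=\xi$ and $D_S\xi=\kappa\xi$. For the spinor $\phi^{-\kappa_0}(a\xi-b\,c(\partial_r)\xi)$, the eigenvalue equation is
$$a'=\frac\kappa\phi a-(\lambda+m)b,\qquad b'=-\frac\kappa\phi b+(\lambda-m)a,\tag{8}$$
and the boundary condition is $a(\rho)=b(\rho)$. The substitution $(\kappa,\lambda,a,b)\mapsto(-\kappa,-\lambda,b,a)$ preserves this problem. So it suffices to consider $\kappa\ge\kappa_0$.

Let $w'=\kappa w/\phi$, with $w\sim r^\kappa$ at $0$. A solution of (8) is
$$a=w\alpha,\qquad b=\frac{\lambda-m}{w}\int_0^rw^2\alpha,$$
where $\alpha$ solves the Volterra equation
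$$\alpha(r)=1-(\lambda^2-m^2)\int_0^rw(s)^{-2}\Big(\int_0^sw^2\alpha\Big)ds.$$
The Wronskian of (8) is constant, so every solution bounded at $0$ is a multiple of this one. The corresponding spinor is bounded, so its singularity at the centre is removable. Note that $a$ is unchanged when $\lambda$ is replaced by $-\lambda$.

Define the continuous angle $\theta_{\kappa,\lambda}=2\arg(a+ib)$, starting from $0$ at $r=0$. It is $C^1$ on $[0,\rho]$, depends continuously on $\lambda$, and satisfies
$$\theta_{\kappa,\lambda}'=2\lambda-2m\cos\theta_{\kappa,\lambda}-\frac{2\kappa}{\phi}\sin\theta_{\kappa,\lambda},\qquad\theta_{\kappa,\lambda}'(0)=\frac{2(\lambda-m)}{2\kappa+1}.\tag{9}$$
The number $\lambda$ is an eigenvalue in the mode $\kappa$ exactly when $\theta_{\kappa,\lambda}(\rho)\in\frac\pi2+2\pi\mathbb Z$.

**Lemma 7.** *There is an $E>0$ such that $\theta=\theta_{\kappa_0,E}$ satisfies $\theta(\rho)=\pi/2$. Any such $E$ equals $\lambda_1(B,m)$. Moreover, $\theta'(0)>0$ and $0<\theta<\pi$ on $(0,\rho]$. For $n=2$, the eigenvalues $\pm E$ are simple.*

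*Proof.* For $\lambda=0$, the right side of (9) is negative at the angle $\pi/2$. Hence $\theta_{\kappa_0,0}(\rho)<\pi/2$. For $\lambda>m$ the angle stays positive, and its derivative is at least $2\lambda-C$ on $[\rho/2,\rho]$. So $\theta_{\kappa_0,\lambda}(\rho)\to\infty$ as $\lambda\to\infty$, and $E$ exists.

If $E\le m$, then (9) gives $\theta\le0$. Hence $E>m$, so $\theta'(0)>0$ and $\theta>0$ on $(0,\rho]$. At the angle $\pi$ the derivative is $2(E+m)$. If $\theta$ reached $\pi$, its first and last hitting times would give $E+m=0$. Uniqueness would then force $\theta\equiv\pi$, which is false.

Now let $\kappa\ge\kappa_0$ and $|\lambda|\le E$, with $(\kappa,\lambda)\ne(\kappa_0,E)$. By (9), $\theta_{\kappa,\lambda}<\theta$ for small $r>0$. At a first point of contact we would have
$$\theta'_{\kappa,\lambda}-\theta'=2(\lambda-E)-2(\kappa-\kappa_0)\frac{\sin\theta}{\phi}<0,$$
which is impossible. So $\theta_{\kappa,\lambda}<\theta$ on $(0,\rho]$.

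For any $\kappa\ge\kappa_0$ and $0\le\lambda\le E$, the right side of (9) is positive at the angle $-\pi/2$. Hence $-\pi/2<\theta_{\kappa,\lambda}<\pi$, so $a>0$ on $(0,\rho]$. Since $a$ is even in $\lambda$, we get $a>0$, and thus $\theta_{\kappa,\lambda}>-\pi$, whenever $|\lambda|\le E$.

Consequently $\theta_{\kappa,\lambda}(\rho)\in(-\pi,\pi/2)$ for all pairs under consideration other than $(\kappa_0,E)$. None of them gives an eigenvalue. So the only eigenvalues in $[-E,E]$ are $E$ in the mode $\kappa_0$ and $-E$ in the mode $-\kappa_0$. ∎

*Proof of Theorem C.* (a) Suppose $\theta'\ge0$. Define
$$h(r,y)=(\cos\theta(r),\ \sin\theta(r)\,y),\qquad y\in S^{n-1}.$$
This is a $C^1$ map $(B,\partial B)\to(S^n_+,\partial S^n_+)$ of degree one. Its singular values are $\theta'$, once, and $\sin\theta/\phi$, with multiplicity $n-1$. So (3) is exactly the hypothesis of Proposition 6. If $\theta'>0$, then $h$ is a $C^1$ diffeomorphism.

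Conversely, suppose $\theta'<0$ somewhere. Choose a smooth $\eta(r)\ge1$, not identically $1$, with $\eta-1$ supported in $\{\theta'<0\}\cap(0,\rho)$. Let $\tilde B$ be the ball with the metric $\eta^2dr^2+\phi^2g_{S^{n-1}}$. The identity $\tilde B\to B$ is 1-Lipschitz.

Write (3) as $\theta'=V(r,\theta)$. The angle $\tilde\theta$ of $\tilde B$ for the same parameters $(\kappa_0,E)$ solves $\tilde\theta'=\eta V(r,\tilde\theta)$, and it agrees with $\theta$ near $0$. On the other hand, $\theta'\ge\eta V(r,\theta)$, with strict inequality somewhere. ODE comparison gives $\tilde\theta(\rho)<\pi/2$.

By the intermediate value theorem, the final angle on $\tilde B$ equals $\pi/2$ at some parameter $\tilde E>E$. Lemma 7 gives $\lambda_1(\tilde B,m)=\tilde E$. So $(B,m)$ is not extremal.

(b), (c) Let $U$ be a primitive of $(n-1)\cos\theta/\phi-2m\sin\theta$ on $(0,\rho]$. Differentiating (3) gives
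$$(e^U\theta')'=(n-1)e^U\,\frac{\phi'\sin\theta}{\phi^2}.$$
The right side has the sign of $\phi'$, and $\theta'>0$ near $0$. If $\phi'\ge0$, it follows that $\theta'>0$ on $[0,\rho]$. This proves (b).

If $\phi=\sin r$, then $e^U\theta'$ increases up to $r=\pi/2$ and decreases afterwards. So $\theta'$ is nonnegative, respectively positive, on $[0,\rho]$ exactly when it is so at $\rho$. Finally,
$$\theta'(\rho)=2\lambda_1(B,m)-\frac{n-1}{\sin\rho},$$
which proves (c). ∎

*Proof of Corollary D.* The nearest-point projection $\overline\Omega\to\overline B$ is 1-Lipschitz, sends $\partial\Omega$ to $\partial B$, and has degree one. It is injective only if $\Omega=B$. Apply Theorem C(b). ∎

## 6. Surfaces

In a local spin frame write $\psi=(u,v)$, with $c_j=c(e_j)=i\sigma_j$ and $G=\sigma_3$ in terms of the Pauli matrices. A change of frame acts by $(u,v)\mapsto(e^{is}u,e^{-is}v)$. So $(u,v)\mapsto(\bar v,\bar u)$ is a globally defined parallel antilinear map. It anticommutes with $c$ and $G$. Hence the spectrum of $H$ is symmetric, and $\lambda=\lambda_1(N,m)$ is itself an eigenvalue.

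*Proof of Theorem E.* (a) Since $T_\psi>0$, the spinor $\psi$ has no zeros. Therefore $\psi,c_1\psi,c_2\psi,c_1c_2\psi$ form a real orthogonal frame of the spinor bundle. Write
$$\nabla_X\psi=\beta(X)\psi+\beta'(X)c_1c_2\psi-\tfrac12c(AX)\psi,$$
with real 1-forms $\beta,\beta'$ and an endomorphism $A$ of $TN$. Then
$$T_\psi(X,X')=\tfrac12\langle X,AX'\rangle|\psi|^2.$$
Define the frame-independent map
$$h=\frac{(|u|^2-|v|^2,\ 2uv)}{|\psi|^2}:N\to S^2.$$
Take real inner products of $D\psi=\lambda\psi-mG\psi$ with $c_1c_2\psi=-iG\psi$ and with $\psi$. The first shows that $A$ is symmetric, and the second gives
$$\tfrac12\operatorname{tr}A+mh_0=\lambda.\tag{10}$$

The map $h$ is the Hopf map applied to $\psi/|\psi|$. The Hopf map annihilates the direction $c_1c_2\psi$ and doubles lengths in the plane spanned by $c_1\psi,c_2\psi$. Therefore $|dh(X)|=|AX|$. Since $A>0$, the map $h$ is an immersion and $|dh|_1=\operatorname{tr}A$.

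On $\partial N$ the boundary condition gives $|u|=|v|$, so $h_0=0$. It also gives
$$dh_0(\nu)=\frac{\operatorname{Re}\langle c(A\nu)G\psi,\psi\rangle}{|\psi|^2}=\langle A\nu,\nu\rangle>0.$$
By Lemma 5, $h$ is a diffeomorphism onto $S^2_+$. Now (10) and Proposition 6 give rigidity.

(b) On the model disc the eigenvalue $\lambda$ is simple, by Lemma 7. Its eigenspinor has no zeros and has the form
$$\psi=|\psi|\big(\cos\tfrac\theta2\,\xi-\sin\tfrac\theta2\,c(\partial_r)\xi\big).$$
Differentiating in $r$ gives $A\partial_r=\theta'\partial_r$. By (3) and (10), the other eigenvalue of $A$ is $\sin\theta/\phi$. Both are positive, including their limits at the centre. So $T_\psi>0$.

For a nearby metric, identify the tangent bundles by an isometry that is close to the identity and matches the unit normals. This identifies the spinor bundles and the boundary conditions, and the two operators have $C^\infty$-close coefficients.

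The simple eigenvalue persists under this perturbation. It remains $\lambda_1$ because the spectrum is symmetric. By elliptic estimates, its eigenspinor can be chosen $C^1$-close to $\psi$. So its tensor $T$ is positive definite, and (a) applies.

(c) Suppose $T_\psi$ is negative in some direction. Then there is a symmetric tensor $\dot g\ge0$, supported in the interior, with $\int\langle T_\psi,\dot g\rangle<0$. Vary the metric as $g+s\dot g$.

The Bourguignon–Gauduchon identification of spinor bundles [BG] preserves $G$ and the boundary condition. Their variation formula for $D$ therefore gives
$$\frac{d\lambda}{ds}\Big|_{s=0}=-\frac{1}{2\|\psi\|^2}\int_N\langle T_\psi,\dot g\rangle>0.$$
By simplicity and spectral symmetry, $\lambda_1$ increases for small $s>0$. But the identity $(N,g+s\dot g)\to(N,g)$ is 1-Lipschitz. So $(N,m)$ is not extremal. ∎
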